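\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title{A Short Continuous Construction of the Regularized $\phi^4$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Zhao's tree decay bound for the connected Schwinger functions of the weakly coupled regularized $\phi^4$ theory, and of their convergence in the infinite volume limit. The expansion is Euclidean covariant and does not partition space. Its convergence follows from Leibniz' rule and one Cauchy estimate.
\end{abstract}

\textbf{Keywords}
Constructive Field Theory; Connected Schwinger Function; Tree Decay; Gaussian Covariance Identity

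\textbf{Mathematics Subject Classification}
81T08

\section{Introduction}

The infinite volume limit of a weakly coupled Bosonic theory is usually controlled by a cluster expansion \cite{GJ87,B86}. One cuts space into cubes, decouples them by a tree formula, and removes the remaining hard-core constraints by a Mayer expansion or by Kirkwood--Salzburg equations. The last two steps can be merged \cite{AMR02}, but the cubes still break Euclidean invariance.

The loop vertex expansion of Magnen and Rivasseau \cite{MR08} needs no cubes. There tree decay requires a separate argument, which they carry out for the two-point function and sketch in general. Zhao \cite{Z19} replaced the cubes by unit balls with moving centers, and so obtained an invariant construction of all connected Schwinger functions of the regularized $\phi^4$ theory at small coupling, with
\begin{align}\label{goal}
|S^c_{r;w_1,\dots,w_r}|\le c^r\, r!\,e^{-\ell_{w_1,\dots,w_r}}.
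\end{align}
Here $\ell_{w_1,\dots,w_r}$ is the length of a shortest tree connecting the $w_i$, extra vertices being allowed. That proof sums over ordered trees. It uses Speer's combinatorial inequality, a Fa\`a di Bruno estimate and a local factorial bound for Gaussian moments.

In this paper we prove \eqref{goal} without these tools. We also show that the finite volume functions converge, a limit taken formally in \cite{Z19}. The idea is that each vertex $\phi^3$ created by integration by parts takes with it a smooth share of the interaction, weighted by the square root of the covariance. The vertex then becomes a small \emph{bounded} analytic functional. We can therefore use supremum norms in the field, in which a single step of the expansion is a contraction. No terms have to be counted, and the vertices need not be kept apart.

The other ingredients are known. We integrate by parts with the Gaussian covariance identity, which Nourdin and Peccati iterate to compute cumulants \cite{NP10}. Norms that sum over all derivatives are familiar from Brydges and Yau \cite{BY90}. Inverting the free generator to compensate a derivative is a device used by Holley and Stroock \cite{HS76} for bounded spins and by Guionnet and Shlyakhtenko \cite{GS14} in free probability. The Kirkwood--Salzburg form of our equations and their tree-length weights follow \cite{Z19}.

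Sections 2 and 3 contain the whole proof. In \cite{Z19}, \eqref{goal} is deduced from two theorems bounding the particular operators of that expansion. We do not use those bounds, but for completeness the Appendix gives a short proof of them too.

\section{Expansion}

Let $\langle\cdot\rangle$ be the expectation for the centered Gaussian field on $\mathbb{R}^d$ with covariance
\begin{align}
C_{x,y}=\int_{1/2}^1\frac{d\alpha}{(4\pi\alpha)^{d/2}}\,e^{-\alpha-|x-y|^2/4\alpha}.
\end{align}
This field is almost surely continuous. A \emph{cutoff} is a Borel function $\chi:\mathbb{R}^d\to[0,1]$ with bounded support. For $\lambda>0$, with $\phi(J)=\int dx\,J_x\phi_x$, put
\begin{align}
Z_\chi[J]=\big\langle e^{-\lambda\int dx\,\chi_x\phi_x^4+\phi(J)}\big\rangle,\qquad
S^c_{r,\chi;w_1,\dots,w_r}=\frac{\delta^r\ln Z_\chi}{\delta J_{w_1}\cdots\delta J_{w_r}}\Big|_{J=0}.
\end{align}
When $\chi$ is the indicator of a set containing the $w_i$, these are the finite volume functions of \cite{Z19}.

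Let $U=\mathbb{R}^d\times[\frac12,1]$, with Lebesgue measure $du$. For $u=(y,\alpha)\in U$ set
\[
g_u(x)=(2\pi\alpha)^{-d/2}e^{-\alpha/2-|x-y|^2/2\alpha}.
\]
Inside a distance, $u$ stands for its position $y$. The semigroup property of the heat kernel and the inequality $-s^2/2\alpha\le k^2\alpha/2-ks$, for $k=1,2$, give
\begin{align}\label{g}
C_{x,x'}=\int du\,g_u(x)g_u(x'),\qquad 0\le g_u(x)\le\min\big\{e^{-|x-u|},\,5e^{-2|x-u|}\big\}.
\end{align}
We put $c_1=5\int_U du\,e^{-|u|}$.

Fix $\chi$ and $w_1,\dots,w_r$. We regard $\phi$ as a continuous function on a compact set containing these points and the support of $\chi$. A \emph{functional} will mean a Fr\'echet smooth function of $\phi$ whose derivative of each order $k\ge0$ grows at most exponentially in $\|\phi\|_\infty$. By Fernique's theorem such growth is integrable, which justifies differentiation under the Gaussian integrals below. Let $D_h$ be the derivative in the direction $h$, let $\nabla_u=D_{g_u}$, and define
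\begin{align}
(K_uF)[\phi]=\int_0^1dt\,\big\langle(\nabla_uF)[t\phi+\sqrt{1-t^2}\,\psi]\big\rangle_\psi,
\end{align}
where $\psi$ is an independent copy of $\phi$. Functionals form an algebra preserved by $K_u$. The Gaussian covariance identity \cite[Section 2.9]{NP12} reads
\begin{align}\label{cov}
\langle FH\rangle=\langle F\rangle\langle H\rangle+\int du\,\langle K_uF\cdot\nabla_uH\rangle.
\end{align}
Indeed, in the joint covariance of $\phi^t=t\phi+\sqrt{1-t^2}\,\psi$ and $\phi$, only the cross term $tC$ depends on $t$. By Gaussian integration by parts and \eqref{g}, the $t$-derivative of $\langle F[\phi^t]H[\phi]\rangle$ is therefore $\int du\,\langle(\nabla_uF)[\phi^t](\nabla_uH)[\phi]\rangle$. Integrating over $t$ gives \eqref{cov}.

For a finite sequence $X=(u_1,\dots,u_n)$ in $U$, of length $|X|=n\ge0$, we lower the coupling near the $u_j$:
\begin{align}
\lambda_X(x)=\lambda\chi_x\prod_{j=1}^n\big(1-g_{u_j}(x)\big)\in[0,\lambda],\qquad V_X=\int dx\,\lambda_X(x)\phi_x^4.
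\end{align}
We write $X,u$ for $X$ with $u$ appended, and $X^-$ for $X$ without its last entry. Put $E_\varnothing=1$ and
\begin{align}
E_{X,u}=\exp\Big\{-\int dx\,\lambda_X(x)g_u(x)\phi_x^4\Big\},\qquad G_{X,u}=D_1E_{X,u},
\end{align}
where $D_1$ is the derivative along the constant function $1$. Since $G_{X,u}=-(\nabla_uV_X)E_{X,u}$, we have
\begin{align}\label{share}
e^{-V_X}=E_{X,u}\,e^{-V_{X,u}},\qquad \nabla_ue^{-V_X}=G_{X,u}\,e^{-V_{X,u}}.
\end{align}
The functional $G_{X,u}$ is the bounded vertex described in the Introduction.

Take $J=\sum_{i=2}^r\zeta_i\delta_{w_i}$ with real $\zeta_i$, and let
\[
\omega_X(F)=\big\langle F\,e^{-V_X+\phi(J)}\big\rangle\big/Z_\chi[J].
\]
If $\langle F\rangle=0$, then \eqref{cov} and \eqref{share} give
\begin{align}\label{step}
\omega_X(F)=\int du\;\omega_{X,u}\Big(\Big(G_{X,u}+\sum_{i=2}^r\zeta_i\,g_u(w_i)E_{X,u}\Big)K_uF\Big).
\end{align}
A general $F$ is split as
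\[
F=aE_X+\widetilde F,\qquad a=\langle F\rangle/\langle E_X\rangle,\qquad\langle\widetilde F\rangle=0.
\]
Then \eqref{step} applies to $\widetilde F$, while $\omega_X(E_X)$ equals $\omega_{X^-}(1)$ if $X\ne\varnothing$ and $1$ if $X=\varnothing$.

For $I\subset\{2,\dots,r\}$ let $\partial_I=\prod_{i\in I}\partial/\partial\zeta_i$, evaluated at $\zeta=0$. Let $\bm f^I$ be the family of linear forms $\bm f^I_X=\partial_I\omega_X$. Differentiating the preceding identities, we obtain
\begin{align}\label{KS}
\bm f^I=\delta_{I,\varnothing}\,\bm b+\bm L\bm f^I+\sum_{i\in I}\bm M_i\bm f^{I\setminus i},
\end{align}
where $\bm b_X(F)=\bm 1_{X=\varnothing}\langle F\rangle$ and
\begin{align}
(\bm L\bm f)_X(F)&=\bm 1_{X\neq\varnothing}\,a\,\bm f_{X^-}(1)+\int du\,\bm f_{X,u}\big(G_{X,u}K_u\widetilde F\big),\label{L}\\
(\bm M_i\bm f)_X(F)&=\int du\,g_u(w_i)\,\bm f_{X,u}\big(E_{X,u}K_u\widetilde F\big).
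\end{align}
We apply these operators only to families built from Gaussian integrals and integrals over $U$, so the integrands are measurable.

We now choose the norms. Call $w_1,u_1,\dots,u_n$ the \emph{anchors} of $X$, and let $\rho_X(v)$ be the distance from $v$ to the nearest anchor. Define
\begin{gather}
[F]_{X,k}=\int\prod_{j=1}^k\big(dv_j\,e^{\rho_X(v_j)}\big)\,\sup_\phi\big|\nabla_{v_1}\cdots\nabla_{v_k}F[\phi]\big|,\notag\\
\|F\|'_X=\sum_{k\ge1}\frac{[F]_{X,k}}{k!},\qquad \|F\|_X=\sum_{k\ge0}\frac{[F]_{X,k}}{k!}=\sup|F|+\|F\|'_X.
\end{gather}
The supremum is lower semicontinuous in the $v_j$, hence measurable.

Let $\ell_{I;X}$ be the infimum of the total lengths of finite unions of segments that link each $w_i$, $i\in I$, to some anchor of $X$. Then $\ell_{\varnothing;X}=0$ and $\ell_{\{2,\dots,r\};\varnothing}=\ell_{w_1,\dots,w_r}$. Moreover, for $i\in I$,
\begin{align}\label{ell}
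\ell_{I;X,u}\le\ell_{I;X}\le\ell_{I;X,u}+\rho_X(u),\qquad
\ell_{I;X,u}\le\ell_{I\setminus i;X,u}+|w_i-u|.
\end{align}
The first inequality is clear, and each of the others follows by adding one segment. Finally, let $N_I(\bm f)$ be the least constant such that
\begin{align}\label{N}
|\bm f_X(F)|\le N_I(\bm f)\,2^{|X|}e^{-\ell_{I;X}}\|F\|_X
\end{align}
for all $X$ and all $F$ with $\|F\|_X<\infty$.

\begin{theorem}\label{contraction}
There is $\lambda_0>0$, depending only on $d$, such that for $0<\lambda\le\lambda_0$,
\[
N_I(\bm L\bm f)\le\tfrac34N_I(\bm f),\qquad N_I(\bm M_i\bm f)\le3N_{I\setminus i}(\bm f)\quad(i\in I).
\]
\end{theorem}

The number $N_I(\bm f^I)$ is finite a priori, because $\ell_{I;X}\le\ell_{w_1,\dots,w_r}$ and, as $V_X\ge0$,
\[
|\bm f^I_X(F)|\le\sup|F|\cdot\big\langle\big|\partial_I\big(e^{\phi(J)}/Z_\chi[J]\big)\big|\big\rangle.
\]
Also $N_\varnothing(\bm b)\le1$. Hence \eqref{KS} and Theorem \ref{contraction} give
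\[
N_I(\bm f^I)\le4\delta_{I,\varnothing}+12\sum_{i\in I}N_{I\setminus i}(\bm f^{I\setminus i}),
\]
and by induction on $|I|$,
\begin{align}\label{fbound}
N_I(\bm f^I)\le4\cdot12^{|I|}\,|I|!\,.
\end{align}
Iterating \eqref{KS} yields the expansion
\[
\bm f^I=\sum_{k\ge0}\bm L^k\Big(\delta_{I,\varnothing}\,\bm b+\sum_{i\in I}\bm M_i\bm f^{I\setminus i}\Big).
\]
It converges geometrically, uniformly in $\chi$, and each term is covariant under Euclidean motions. Since $S^c_{r,\chi;w_1,\dots,w_r}=\bm f^{\{2,\dots,r\}}_\varnothing(\phi_{w_1})$, one more use of \eqref{step} will give the main result.

\begin{theorem}\label{main}
For $0<\lambda\le\lambda_0$, every cutoff $\chi$, every $r\ge1$ and all $w_1,\dots,w_r\in\mathbb{R}^d$,
\begin{align}\label{decay}
|S^c_{r,\chi;w_1,\dots,w_r}|\le c_1\,12^r\,(r-1)!\;e^{-\ell_{w_1,\dots,w_r}}.
\end{align}
Along any sequence of cutoffs tending pointwise to $1$, the functions $S^c_{r,\chi}$ converge locally uniformly. The limit $S^c_r$ is independent of the sequence, is Euclidean invariant, and satisfies \eqref{decay}, hence \eqref{goal}.
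\end{theorem}

\section{Estimation}

The first lemma says that the operations in \eqref{step} are bounded, although $K_u$ contains a derivative.

\begin{lemma}\label{algebra}
We have $\|F\|_{X,u}\le\|F\|_X$, $\|FH\|_X\le\|F\|_X\|H\|_X$ and
\begin{align}\label{smooth}
\int du\,e^{\rho_X(u)}\|K_uF\|_X\le\|F\|'_X.
\end{align}
\end{lemma}
\begin{proof}
The first claim holds because $\rho_{X,u}\le\rho_X$. The second follows from Leibniz' rule, which gives $[FH]_{X,k}\le\sum_j\binom kj[F]_{X,j}[H]_{X,k-j}$. For the third, each derivative of $K_uF$ produces a factor $t$, so
\[
\sup|\nabla_{v_1}\cdots\nabla_{v_k}K_uF|\le\int_0^1dt\,t^k\,\sup|\nabla_{v_1}\cdots\nabla_{v_k}\nabla_uF|.
\]
Thus $\int du\,e^{\rho_X(u)}[K_uF]_{X,k}\le[F]_{X,k+1}/(k+1)$. Divide by $k!$ and sum over $k\ge0$.
\end{proof}

The second lemma says that the vertices are small. It determines $\lambda_0$.

\begin{lemma}\label{vertex}
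There is $\lambda_0>0$, depending only on $d$, such that for $0<\lambda\le\lambda_0$ and $X\ne\varnothing$,
\[
\langle E_X\rangle\ge\tfrac45,\qquad\|E_X\|'_X\le\tfrac1{16},\qquad\|G_X\|_X\le\tfrac1{16}.
\]
\end{lemma}
\begin{proof}
Let $u$ be the last entry of $X$. Then $E_X=\exp\{-\int dx\,p_x\phi_x^4\}$ with $0\le p\le\lambda g_u$. The constant $c_2=\sup_u\int dx\,g_u(x)e^{8|x-u|}$ is finite, and $e^{-s}\ge1-s$ gives $\langle E_X\rangle\ge1-3c_2C_{0,0}^2\lambda$.

For a complex function $h$ put $|h|_u=\sup_xe^{-2|x-u|}|h_x|$, and let $R=(8c_2\lambda)^{-1/4}$. For real $\xi,\eta$,
\begin{align}\label{stable}
\operatorname{Re}(\xi+i\eta)^4=(\xi^2-3\eta^2)^2-8\eta^4\ge-8\eta^4.
\end{align}
Hence $|E_X[\phi+h]|\le e$ for all real $\phi$ and $|h|_u\le R$. Apply Cauchy's estimate to the entire function $\sigma\mapsto E_X[\phi+\sum_{j=1}^k\sigma_jh_j]$ on the circles $|\sigma_j|=R/(k|h_j|_u)$. As $k^k\le e^kk!$, we get
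\[
\sup|D_{h_1}\cdots D_{h_k}E_X|\le e\,k!\,(e/R)^k\prod_{j=1}^k|h_j|_u.
\]
Now $|1|_u=1$, and $|g_v|_u\le5e^{-2|v-u|}$ by \eqref{g}. Since $\rho_X(v)\le|v-u|$, it follows that $\int dv\,e^{\rho_X(v)}|g_v|_u\le c_1$. Therefore
\[
\|E_X\|'_X\le e\sum_{k\ge1}\Big(\frac{ec_1}{R}\Big)^k,\qquad
\|G_X\|_X\le\frac{e^2}{R}\sum_{k\ge0}(k+1)\Big(\frac{ec_1}{R}\Big)^k.
\]
Both bounds tend to $0$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}]
The two lemmas and $\sup|E_{X,u}|\le1$ give
\[
\|G_{X,u}K_uF\|_{X,u}\le\tfrac1{16}\|K_uF\|_X,\qquad
\|E_{X,u}K_uF\|_{X,u}\le\tfrac{17}{16}\|K_uF\|_X.
\]
By \eqref{ell} and \eqref{g}, both $e^{-\ell_{I;X,u}}$ and $g_u(w_i)e^{-\ell_{I\setminus i;X,u}}$ are at most $e^{-\ell_{I;X}+\rho_X(u)}$. Insert these bounds in \eqref{N} and integrate with \eqref{smooth}. For every $F$ with $\|F\|'_X<\infty$ we find
\begin{align}
\int du\,\big|\bm f_{X,u}(G_{X,u}K_uF)\big|&\le\tfrac18N_I(\bm f)\,2^{|X|}e^{-\ell_{I;X}}\|F\|'_X,\label{est1}\\
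\int du\,g_u(w_i)\big|\bm f_{X,u}(E_{X,u}K_uF)\big|&\le3N_{I\setminus i}(\bm f)\,2^{|X|}e^{-\ell_{I;X}}\|F\|'_X.\label{est2}
\end{align}
We apply them to $\widetilde F$. By Lemma \ref{vertex}, $|a|\le\frac54\sup|F|$, so
\[
\|\widetilde F\|'_X\le\|F\|'_X+\tfrac1{16}|a|\le\|F\|_X.
\]
Thus \eqref{est2} gives the bound on $\bm M_i$. Since $\ell_{I;X^-}\ge\ell_{I;X}$, the first term of \eqref{L} has modulus at most
\[
\tfrac54\|F\|_X\cdot N_I(\bm f)\,2^{|X|-1}e^{-\ell_{I;X}}.
\]
Together with \eqref{est1}, this bounds the norm of $\bm L$ by $\frac58+\frac18=\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functional $\phi_{w_1}$ has mean zero, and
\[
\|\phi_{w_1}\|'_\varnothing=\int du\,e^{|u-w_1|}g_u(w_1)\le c_1.
\]
Take $X=\varnothing$ and $F=\phi_{w_1}$ in \eqref{step}, and apply $\partial_I$ with $I=\{2,\dots,r\}$. By \eqref{est1}, \eqref{est2} and \eqref{fbound},
\begin{align*}
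e^{\ell_{w_1,\dots,w_r}}|S^c_{r,\chi;w_1,\dots,w_r}|
&\le c_1\Big(\tfrac18N_I(\bm f^I)+3\sum_{i\in I}N_{I\setminus i}(\bm f^{I\setminus i})\Big)\\
&\le\tfrac32\,c_1\,12^{r-1}(r-1)!\,.
\end{align*}
This proves \eqref{decay}.

Convergence follows from \eqref{decay} itself. If $\chi$ and $\chi'$ are cutoffs, so is $\chi^s=(1-s)\chi+s\chi'$ for $0\le s\le1$, and
\[
\frac{d}{ds}\ln Z_{\chi^s}[J]=\lambda\int dx\,(\chi_x-\chi'_x)\,m_x[J].
\]
Here $m_x[J]$ is the fourth moment of $\phi_x$ in the theory with cutoff $\chi^s$ and source $J$. It is a fixed polynomial in the cumulants $\delta^k\ln Z_{\chi^s}/\delta J_x^k$, $1\le k\le4$. Its derivative in $J_{w_1},\dots,J_{w_r}$ at $J=0$ is thus a finite sum of products of connected functions. In each product some factor has both $x$ and $w_1$ among its arguments. So \eqref{decay} gives
\[
|S^c_{r,\chi;w_1,\dots,w_r}-S^c_{r,\chi';w_1,\dots,w_r}|\le c(r,d)\int dx\,|\chi_x-\chi'_x|\,e^{-|x-w_1|}.
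\]
By dominated convergence, the limit exists locally uniformly and does not depend on the sequence of cutoffs. A Euclidean motion preserves $C$ and maps such a sequence to another one, so the limit is invariant.
\end{proof}

\appendix
\section{The operator bounds of Zhao}

We first recall the objects of \cite{Z19}. Let $\mathcal X_m$ consist of the sequences $\bm z=(z_1,\dots,z_m)$ in $\mathbb{R}^d$ with mutual distances greater than $1$. Let $B_{\bm z}$ be the union of the closed unit balls around the $z_j$. For $\bm t\in[0,1]^{m-1}$ put
\[
\Delta_k=B_{z_1,\dots,z_k}\setminus B_{z_1,\dots,z_{k-1}},\quad
\tau_{k,j}=\prod_{l=k}^{j-1}t_l,\quad
h_j=\sum_{k<j}\tau_{k,j-1}\bm 1_{\Delta_k}C_{z_j,\cdot}\,.
\]
Let $\langle\cdot\rangle_{\bm t,\bm z}$ be the Gaussian expectation with covariance $\tau_{k,j}C$ on $\Delta_k\times\Delta_j$ for $k\le j$. Once the derivatives at $z_2,\dots,z_m$ are carried out, the activity of \cite{Z19} in a Borel set $\Lambda$ is
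\begin{gather*}
\bm Z_{\Lambda;\bm z}[J]=\int d\bm t\,\langle D_{h_2}\cdots D_{h_m}H\rangle_{\bm t,\bm z},\\
H=e^{\int_{\Lambda\cap B_{\bm z}}dx\,(J_x\phi_x-\lambda\phi_x^4)}\prod_{j=2}^m\bm 1_\Lambda(z_j)\big(J_{z_j}-4\lambda\phi_{z_j}^3\big).
\end{gather*}
For $I\subset\{1,\dots,r\}$, let $\bm Z_{\Lambda;\bm w_I;\bm z}$ be its derivative in the $J_{w_i}$, $i\in I$, at $J=0$. This is a measure in $z_2,\dots,z_m$. For $(\bm x,z_1)\in\mathcal X_{n+1}$, $n\ge0$, set
\[
(\bm Q_s\bm f)_{\bm w;\bm x,z_1}=\sum_{|I|=s}\sum_{m\ge1}\int_{(\bm x,\bm z)\in\mathcal X_{n+m}}\!\!dz_2\cdots dz_m\,
\bm Z_{B_{\bm x}^{\mathsf c};\bm w_I;\bm z}\,\bm f_{\bm w_{I^{\mathsf c}};\bm x,\bm z}.
\]
Zhao's operators are $\bm A_s=-\bm Q_s$ for $s\ge1$,
\[
(\bm A_0\bm f)_{\bm w;\bm x,z_1}=\bm 1_{\bm x\ne\varnothing}\bm f_{\bm w;\bm x}+(\bm f-\bm Q_0\bm f)_{\bm w;\bm x,z_1},
\]
and $\bm T_s$, obtained from $\bm Q_s$ by setting $\bm x=\varnothing$, $z_1=w_1$ and keeping the terms with $1\in I$. Let $\ell_{\bm w;\bm x}$ be the least length of a network linking each $w_i$ to some point of $\bm x$. The norms are
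\[
\|\bm f\|_r=\tfrac1{r!}\sup_{n\ge1}\esssup_{\bm w,\,\bm x\in\mathcal X_n}2^{1-n}e^{\ell_{\bm w;\bm x}}|\bm f_{\bm w;\bm x}|,\qquad
\|f\|'_r=\tfrac1{r!}\esssup_{\bm w}e^{\ell_{\bm w}/2}|f_{\bm w}|.
\]
Null sets cause no difficulty, since the point masses in $\bm Z$ set some $z_j$ equal to distinct $w_i$ that are not otherwise arguments of $\bm f$. Below, $c$ denotes constants depending only on $d$.

\begin{theorem}[Theorems 1 and 2 of \cite{Z19}]
For sufficiently small $\lambda>0$ and all $r\ge0$, we have $\|\bm A_0\bm f\|_r\le\frac34\|\bm f\|_r$. For $1\le s\le r$, both $\|\bm A_s\bm f\|_r$ and $\|\bm T_s\bm f\|'_r$ are at most $c^s\|\bm f\|_{r-s}$.
\end{theorem}
\begin{proof}
Let $\lambda\le1$ and $J=\sum_{i\in I}\zeta_i\delta_{w_i}$, with complex $\zeta_i$ and $\sum|\zeta_i|=\eta\le1$. We claim that, for some $c_3\ge1$ depending only on $d$,
\begin{align}\label{activity}
\int_{\bm z\in\mathcal X_m}dz_2\cdots dz_m\,e^{\ell_{\bm z}}\,|\bm Z_{\Lambda;\bm z}[J]|\le c_3^m(\lambda+\eta)^{m-1}.
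\end{align}

Put $q_j=\sum_{k<j}\tau_{k,j-1}e^{-2|z_j-z_k|}$ and $\nu=\lambda\,dz+|J|$. Since $C_{x,y}\le ce^{-3|x-y|}$, we have $|h_j(y)|\le c\,q_je^{-|y-z_j|}$. The $z_j$ are separated, so $\sum_je^{-|y-z_j|}\le c$. Hence $\sum_j\sigma_jh_j$ is bounded by $c$ when $|\sigma_j|=1/q_j$. Cauchy's estimate, \eqref{stable} and $(1+|\xi|)^3\le c\cosh\xi$ now give, as measures in $z_2,\dots,z_m$,
\[
|D_{h_2}\cdots D_{h_m}H|\le c^m\,e^{\operatorname{Re}\phi(\bm 1_{\Lambda\cap B_{\bm z}}J)}\prod_{j=2}^mq_j\cosh(\phi_{z_j})\,\nu(dz_j).
\]
The part depending on $\phi$ is an average of exponentials of centered Gaussian variables. Their variances are at most $2\sum_{j,k}C_{z_j,z_k}+2C_{0,0}\le cm$, so its expectation is at most $c^m$.

Next use $\ell_{\bm z}\le\sum_{j\ge2}\min_{k<j}|z_j-z_k|$ and integrate over $z_m,\dots,z_2$ in this order. The left side of \eqref{activity} is then at most
\[
c^m(\lambda+\eta)^{m-1}\int d\bm t\prod_{j=2}^m\beta_j,\qquad \beta_j=\sum_{k<j}\tau_{k,j-1}.
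\]
The last integral is bounded in the classical way \cite{B86}. We have $\beta_2=1$ and $\beta_{j+1}=1+t_{j-1}\beta_j$, so $\int_0^1dt_{j-1}\,\beta_je^{\beta_{j+1}}\le e\cdot e^{\beta_j}$. Inserting $1\le e^{\beta_{m+1}}$ and integrating over $t_{m-1},\dots,t_1$ gives the bound $e^m$. This proves \eqref{activity}.

Let $|I|=s\ge1$ and $\lambda\le\eta=1/(8c_3)$. Cauchy's formula on the circles $|\zeta_i|=\eta/s$ and \eqref{activity} yield
\[
\sum_{m\ge1}2^{m-1}\int dz_2\cdots dz_m\,e^{\ell_{\bm z}}|\bm Z_{\Lambda;\bm w_I;\bm z}|\le2c_3(s/\eta)^s\le c^ss!\,.
\]
The integrand vanishes unless $w_i\in B_{\bm z}$ for all $i\in I$. In that case, adding a tree on $\bm z$ and $s$ segments of length at most $1$ shows that
\begin{align}\label{ell2}
\ell_{\bm w;\bm x,z_1}\le\ell_{\bm w_{I^{\mathsf c}};\bm x,\bm z}+\ell_{\bm z}+s.
\end{align}
So $\bm A_s$ has norm at most $\frac{(r-s)!}{r!}\binom rs e^sc^ss!=(ec)^s$. The same holds for $\bm T_s$, because $\ell_{\bm w;w_1}=\ell_{\bm w}$.

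Finally let $s=0$. We have $|\bm Z_{\Lambda;z_1}[0]-1|\le c\lambda$. By \eqref{ell2} and \eqref{activity} with $\eta=0$, the terms of $\bm Q_0$ with $m\ge2$ have total norm at most $c\lambda$. The first term of $\bm A_0$ has norm at most $\frac12$, since $\ell_{\bm w;\bm x}\ge\ell_{\bm w;\bm x,z_1}$. Thus $\bm A_0$ has norm at most $\frac12+c\lambda$, which is at most $\frac34$ for small $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR02} A. Abdesselam, J. Magnen and V. Rivasseau, Bosonic monocluster expansion, \emph{Commun. Math. Phys.} \textbf{229} (2002), 183--207.

\bibitem{B86} D. C. Brydges, A short course on cluster expansions, in \emph{Critical Phenomena, Random Systems, Gauge Theories} (Les Houches 1984), Elsevier, 1986.

\bibitem{BY90} D. Brydges and H.-T. Yau, Grad $\phi$ perturbations of massless Gaussian fields, \emph{Commun. Math. Phys.} \textbf{129} (1990), 351--392.

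\bibitem{GJ87} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer, 1987.

\bibitem{GS14} A. Guionnet and D. Shlyakhtenko, Free monotone transport, \emph{Invent. Math.} \textbf{197} (2014), 613--661.

\bibitem{HS76} R. Holley and D. Stroock, Applications of the stochastic Ising model to the Gibbs states, \emph{Commun. Math. Phys.} \textbf{48} (1976), 249--265.

\bibitem{MR08} J. Magnen and V. Rivasseau, Constructive $\phi^4$ field theory without tears, \emph{Ann. Henri Poincar\'e} \textbf{9} (2008), 403--424.

\bibitem{NP10} I. Nourdin and G. Peccati, Cumulants on the Wiener space, \emph{J. Funct. Anal.} \textbf{258} (2010), 3775--3791.

\bibitem{NP12} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{Z19} F.-J. Zhao, Continuous cluster expansion for field theories, arXiv:1903.11924 (2019).

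\end{thebibliography}

\end{document}
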